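# Maximal minors of linear matrices: optimal height conditions and Cohen–Macaulay blowup algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruns, Conca and Varbaro proved that the maximal minors of a matrix of linear forms generate an ideal with linear powers and of fiber type, provided the ideals of minors satisfy certain height inequalities. We prove this under weaker inequalities, compute the Betti numbers of all powers, and show that none of the new inequalities can be relaxed, except for $2\times3$ matrices. Under the original inequalities we prove that the Rees algebra and the special fiber are Cohen–Macaulay, for every matrix size and in every characteristic. We also determine their equations and the reduction number.

## 1. Introduction

Let $K$ be a field and let $X$ be an $m\times n$ matrix of linear forms, with $c=n-m\ge1$ and $I=I_m(X)\neq0$. Put $N=\operatorname{ht}I_1(X)$. Extra variables affect nothing below, so we assume that the polynomial ring $S$ is generated by the entries of $X$. Thus $\dim S=N$. Let $\mathfrak m$ be its homogeneous maximal ideal, and set

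$$h_t=\operatorname{ht}I_{m+1-t}(X)\qquad(1\le t\le m).$$

This is the codimension of the locus where the rank of $X$ drops by at least $t$. For an integer $d$, consider the condition

$$(\mathrm H_d)\qquad h_t\ge\min\{tc+1,\ d\}\quad\text{for }1\le t\le m .$$

We write $(\mathrm H_d^k)$ for the same inequalities restricted to $t\le\min\{k,m\}$.

Let $R$ be the Rees algebra of $I$, bigraded by $R_{(a,k)}=(I^k)_{mk+a}$, and let $F=R_{(0,*)}$ be the special fiber. The ideal $I$ has *linear powers* if every $I^k$ has a linear resolution. It is of *fiber type* if the relations of $R$ are generated in bidegrees $(*,1)$ and $(0,*)$.

### Previous results

The main theorem of Bruns, Conca and Varbaro [BCV, Theorem 3.7] assumes $(\mathrm H_N)$ and $N\ge c+1$. It states that $I$ has linear powers and is of fiber type, and that the Betti numbers of $I^k$ depend only on $m,n,k,N$. The stronger results I know of concern special ranges of the parameters.

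* **$N>mc$.** Under $(\mathrm H_N)$, the powers are resolved in [ABW], and $R$ is a Cohen–Macaulay specialization of the generic Rees algebra [EH].
* **$c=1$.** For $d\ge2$, condition $(\mathrm H_d)$ says that $I$ has height two and satisfies $G_d$. Under $(\mathrm H_N)$, Morey and Ulrich [MU] proved that $R$ and $F$ are Cohen–Macaulay, and found their equations and the reduction number. Under $(\mathrm H_{N-1})$, with $N\geq 3$, Fiel, Ramos and Simis [FRS] proved that $I$ is of fiber type. This followed special cases due to Lan and to [DRS, CPW].
* **$m=2$.** If $\operatorname{ht}I=c+1$, Ramkumar and Sammartano [RS] proved that $R$ and $F$ are Cohen–Macaulay and Koszul. For rational normal scrolls, the equations were found in [Sa], and the $a$-invariant, reduction number and Gorenstein property of $F$ in [LS].

### New results

Let $Z$ be a generic $m\times n$ matrix, $P=K[Z]$ and $J=I_m(Z)$. The Betti numbers $b_j(k)=\beta_j^P(J^k)$ are known from [ABW].

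**Theorem 1.**

1. *If $X$ satisfies $(\mathrm H_{N-1})$, then $I$ has linear powers and is of fiber type.*
2. *If $X$ satisfies $(\mathrm H^k_{N-1})$, then $I^k$ has a linear resolution, and for $0\le i\le N-1$*

$$\beta_i(I^k)=b_i(k)-\sum_{j\ge N}(-1)^{j-N}\binom ji\binom{j-i-1}{N-1-i}b_j(k)-\delta_k\binom{N-1}{i}.$$

*Here $\delta_k$ is the integer defined in (3.1). It is nonnegative, and it is zero if and only if $(\mathrm H_N^k)$ holds.*

Let $G$ be the Grassmannian of $c$-planes in $K^n$, with tautological subbundle $\mathcal U$. The map $Z\mapsto\ker Z$ identifies its Plücker ring $A$ with the algebra generated by the maximal minors of $Z$. Write $F=A/\mathfrak a$. Multiplying the $i$-th row of $X$ with the $i$-th summand defines a bundle map

$$\theta:\mathcal E=\mathcal U^{\oplus m}\longrightarrow S_1\otimes\mathcal O_G .$$

For $c=1$ this is the Jacobian dual matrix.

**Theorem 2.** *Suppose that $X$ satisfies $(\mathrm H_N)$.*

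1. *$R$ and $F$ are Cohen–Macaulay, and $\dim F=\min\{N,mc+1\}$. If $N>mc$, then $\mathfrak a=0$.*

*Suppose in addition that $N\le mc$.*

2. *The space $\mathfrak a_k$ is the image of $\bigwedge^N\theta:H^0(G,(\bigwedge^N\mathcal E)(k))\to A_k$. The ideal $\mathfrak a$ has initial degree $\lceil N/c\rceil$ and is generated in degrees at most $\min\{m,N\}$. If $N=mc$, then $\mathfrak a=(\det\theta)$.*
3. *The $a$-invariant of $F$ is $-\lceil N/m\rceil$. The regularity of $F$ is $N-\lceil N/m\rceil$, and so is the reduction number of $I$ when $K$ is infinite.*
4. *If $N\ge c+2$, then $F$ is Gorenstein if and only if $N=mc$.*

**Theorem 3.** *Let $K$ be algebraically closed, $c\ge1$ and $1\le t\le m-1$. There is a matrix $X$ with*

$$N=tc+2,\qquad h_t=tc,\qquad h_\tau\ge\min\{\tau c+1,N\}\ \text{ for all }\tau\ne t,$$

*such that every power $I^k$ with $k\ge t$ has a minimal first syzygy with coefficients of degree $c(m-t)$. If $t\ge2$, then $\operatorname{ht}I=c+1$ and $I$ is not of fiber type.*

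Suppose $(m,n)\ne(2,3)$. By Theorem 3, Theorem 1(1) becomes false if, for a single $t<m$, one lowers either $tc+1$ to $tc$ or $N-1$ to $N-2$. The inequality for $t=m$ is vacuous. For $(c,t)=(1,m-1)$ the failure we exhibit is that of fiber type; in all other cases linear powers fail.

A general hyperplane section of a matrix from Theorem 3 satisfies $(\mathrm H_{N-1})$ but not $(\mathrm H_N)$, for its own value of $N$. So Theorem 1 strictly extends the theorem of [BCV] for every $m\ge2$ and $c\ge1$. It also extends the fiber type theorem of [FRS] to all $c$.

To my knowledge, Theorem 2 is new throughout the range $m\ge3$, $c\ge2$, $c+2\le N\le mc$. It has two natural limits. Cohen–Macaulayness can fail under $(\mathrm H_{N-1})$, already for $c=1$ and $N=3$ [DRS, Remark 4.14]. The Koszul property of [RS] does not extend to $m\ge3$, since part (2) shows that $F$ is not quadratic when $2c<N\le mc$.

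## 2. Preliminaries

We may extend the field, and so we assume that $K$ is algebraically closed. Let $\mathcal R=\bigoplus_kJ^k(mk)$ be the Rees algebra of $J$, bigraded like $R$. We use the following known facts.

* **(F1)** For $k\geq 1$, the ideal $J^k$ has a linear resolution of length $\min\{k,m\}c$ ([ABW, Theorem 5.4]; see [BCV, Remark 3.2]).
* **(F2)** $\mathcal R$ is Cohen–Macaulay of dimension $mn+1$, and the kernel of $P\otimes A\to\mathcal R$ is generated in bidegree $(1,1)$ ([EH], [BV, §9]).
* **(F3)** $A=\bigoplus_kH^0(G,\mathcal O(k))$ is a Gorenstein domain of dimension $mc+1$ and $a$-invariant $-n$ ([BV], [BH, §7.3]).
* **(F4)** The ring $\operatorname{gr}_JP$ is Gorenstein, and the canonical module of $\mathcal R=P[Jw]$ is $\bigoplus_{k\ge1}J^{k-c}\omega_P\,w^k$, where $J^e=P$ for $e\le0$ ([BV, §9], [HSV]). The shifts are fixed by restricting to the complement of $V(J)$, where $\mathcal R$ is $\mathcal O[w]$. Thus $(\omega_{\mathcal R})_{(a,k)}=(J^{k-c})_{a+mk-mn}$ for $k\ge1$.
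* **(F5)** Let $M,M'$ be finitely generated modules over a regular local ring containing a field, with $\operatorname{Tor}_i(M,M')$ of finite length for all $i\ge1$. Then $\sum_{i\ge1}(-1)^{i-1}\operatorname{length}\operatorname{Tor}_i(M,M')\ge0$, with equality only if all these Tor modules vanish [Li, Ho].

The substitution $Z\mapsto X$ gives $S=P/(\ell)$, where $\ell=\ell_1,\dots,\ell_r$ are independent linear forms and $r=mn-N$. Let $C^k$ be the minimal free resolution of $J^k(mk)$, tensored with $S$. Then $C^k_i=S(-i)^{b_i(k)}$. Such specialized complexes are used in [CP] to bound the degrees of Rees equations. Put

$$M_k=H_0(C^k),\qquad T_{i,k}=\operatorname{Tor}^P_i(P/J^k,S)(mk).$$

Then $H_i(C^k)=T_{i+1,k}$ for $i\ge1$, and there is an exact sequence

$$0\to T_{1,k}\to M_k\to I^k(mk)\to0. \tag{2.1}$$

Its degree zero part is $0\to\mathfrak a_k\to A_k\to F_k\to0$.

**Lemma 4.** *Let $k\geq1$. Condition $(\mathrm H_d^k)$ holds if and only if $(T_{i,k})_{\mathfrak p}=0$ for all $i\ge1$ and all primes $\mathfrak p\subset S$ of height less than $d$.*

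*Proof.* For a prime $\mathfrak p\supseteq I$, let $\mathfrak q\subset P$ be its preimage and put $e=m-\operatorname{rank}(X\bmod\mathfrak p)\ge1$. Invert an $(m-e)$-minor of $Z$ outside $\mathfrak q$, and let $Z'$ be its Schur complement. Then $Z'$ is a generic $e\times(e+c)$ matrix, $P_{\mathfrak q}$ is a flat local extension of $K[Z']_{(Z')}$, and $J_{\mathfrak q}$ is extended from $I_e(Z')$. By (F1), the minimal free resolution $L$ of $(P/J^k)_{\mathfrak q}$ has length

$$\min\{k,e\}\,c+1 .$$

Assume $(\mathrm H_d^k)$. Suppose that $\mathfrak p$ is minimal in the support of $\bigoplus_{i\ge1}T_{i,k}$ and has height less than $d$. Put $t=\min\{k,e\}$. Then $h_t\le\operatorname{ht}\mathfrak p<d$, so $\operatorname{ht}\mathfrak p\ge tc+1$. The free complex $L\otimes S_{\mathfrak p}$ therefore has length at most $\operatorname{depth}S_{\mathfrak p}$, and its higher homology has finite length. By the Peskine–Szpiro acyclicity lemma it is acyclic, a contradiction.

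Conversely, assume the vanishing. Let $t\le\min\{k,m\}$ with $h_t<d$, and choose $\mathfrak p\supseteq I_{m+1-t}(X)$ of height $h_t$. Then $e\ge t$, and $L\otimes S_{\mathfrak p}$ is a minimal free resolution of length at least $tc+1$. Hence $h_t\ge tc+1$. ∎

The next lemma is a standard argument, going back to [GLP]; compare [EHU].

**Lemma 5.** *Let $C$ be a finite graded complex with terms $C_i=S(-i)^{b_i}$, $i\ge0$. If $\dim H_q(C)\le1$ for all $q\ge1$, then $\operatorname{reg}H_q(C)\le q$ for all $q\ge0$.*

*Proof.* The local hypercohomology $\mathbb H^e_{\mathfrak m}(C)$ is a subquotient of $H^N_{\mathfrak m}(C_{N-e})$, so it vanishes in degrees greater than $-e$. Consider the spectral sequence

$$H^p_{\mathfrak m}(H_q(C))\Rightarrow\mathbb H^{p-q}_{\mathfrak m}(C).$$

For $s\ge2$, the differential $d_s$ takes values in a subquotient of $H^{p+s}_{\mathfrak m}(H_{q+s-1}(C))=0$. So the sequence degenerates, and $H^p_{\mathfrak m}(H_q(C))$ vanishes in degrees greater than $q-p$. ∎

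## 3. Proof of Theorem 1

**Linear resolution.** Assume $(\mathrm H^k_{N-1})$. By Lemma 4, $\dim T_{i,k}\le1$ for all $i\ge1$. By Lemma 5, $\operatorname{reg}M_k\le0$.

Take local cohomology of (2.1). We have $H^0_{\mathfrak m}(I^k)=0$, and $H^p_{\mathfrak m}(T_{1,k})=0$ for $p\ge2$. So all connecting maps vanish, and

$$0\to H^p_{\mathfrak m}(T_{1,k})\to H^p_{\mathfrak m}(M_k)\to H^p_{\mathfrak m}(I^k(mk))\to0$$

is exact for every $p$. Hence both $I^k(mk)$ and $T_{1,k}$ have regularity at most $0$. So $I^k$ has a linear resolution. Moreover, $T_{1,k}$ is generated by its degree zero part $\mathfrak a_k$, since $M_k$ vanishes in negative degrees.

**Fiber type.** Under $(\mathrm H_{N-1})$ the above holds for every $k$. Thus the kernel $\bigoplus_kT_{1,k}$ of $\mathcal R\otimes_PS\to R$ is generated by $\mathfrak a$. By (F2), $\mathcal R\otimes_PS$ is the quotient of $S\otimes A$ by relations of bidegree $(1,1)$. So $I$ is of fiber type.

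**Betti numbers.** Assume $(\mathrm H^k_{N-1})$ again, and define

$$\delta_k=\sum_{\mathfrak p}\ \sum_{i\ge1}(-1)^{i-1}\operatorname{length}\,(T_{i,k})_{\mathfrak p}, \tag{3.1}$$

where $\mathfrak p$ runs over the ideals of closed points of $\mathbb P^{N-1}$. The sum is finite. By (F5), applied over the localizations of $P$, each inner sum is nonnegative, and $\delta_k=0$ exactly when all $T_{i,k}$ with $i\ge1$ have finite length. By Lemma 4, this is equivalent to $(\mathrm H_N^k)$.

Compare Hilbert series in $C^k$ and in (2.1). The alternating sum of the series of the $T_{i,k}$, $i\geq1$, is $\delta_k/(1-z)$ plus a polynomial. Hence

$$\sum_i(-1)^i\beta_i(I^k)z^i\equiv\sum_j(-1)^jb_j(k)z^j-\delta_k(1-z)^{N-1}\pmod{(1-z)^N}.$$

The left side has degree at most $N-1$, so it is the remainder of the right side. For $j\ge N$, the remainder of $z^j$ is

$$\sum_{l<N}\binom jl(z-1)^l=\sum_{i<N}(-1)^{N-1-i}\binom ji\binom{j-i-1}{N-1-i}z^i .$$

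Comparing coefficients gives the formula. ∎

## 4. Proof of Theorem 2

Assume $(\mathrm H_N)$. By Lemma 4, the module $T_{i+1,k}$ has finite length for every $i\ge0$. It is a subquotient of $C_i^k$, so it vanishes in degrees below $i$. Its regularity is at most $i$, by Lemma 5 for $i\geq1$ and by Section 3 for $i=0$. Therefore

$$T_{i+1,k}\ \text{ is concentrated in degree } i. \tag{4.1}$$

In particular, $T_{1,k}=\mathfrak a_k$ is the socle of $M_k$.

### Part (1): Cohen–Macaulayness

Let $\mathfrak m$ and $\mathfrak n$ denote the ideals of $\mathcal R$ generated in bidegrees $(1,0)$ and $(0,1)$, and put $\mathfrak M=\mathfrak m+\mathfrak n$. The Čech complex shows that $H^p_{\mathfrak n}$ commutes with taking the component $(a,*)$ of a bigraded module.

Let $E$ be the Koszul complex of $\ell$ on $\mathcal R$. Define the complex $D$ by the exact sequence

$$0\to D\to E\to R\to0, \tag{4.2}$$

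with $R$ placed in homological degree zero. We compute the local cohomology of each term.

*The complex $E$.* By (F2), $\mathcal R$ has a single nonzero local cohomology module $H=H^{mn+1}_{\mathfrak M}(\mathcal R)$. So $\mathbb H^p_{\mathfrak M}(E)$ is the Koszul homology $H_{mn+1-p}(\ell;H)$. Since $r=mn-N$, we get

$$\mathbb H^p_{\mathfrak M}(E)=0\ \ (p\le N),\qquad \mathbb H^{N+1}_{\mathfrak M}(E)=(0:_H\ell)(-r,0). \tag{4.3}$$

*The complex $D$.* We have $H_i(D)=\bigoplus_kT_{i+1,k}$ for $i\ge0$. By (4.1), this module lies in bidegrees $(i,*)$ and is killed by $\mathfrak m$. So $H^p_{\mathfrak M}(H_i(D))=H^p_{\mathfrak n}(H_i(D))$ also lies in bidegrees $(i,*)$. As $H_0(D)=\mathfrak a$, the hypercohomology spectral sequence gives, for all $p$,

$$\mathbb H^p_{\mathfrak M}(D)_{(a,*)}=0\ \ (a<0),\qquad \mathbb H^p_{\mathfrak M}(D)_{(0,*)}=H^p_{\mathfrak n}(\mathfrak a). \tag{4.4}$$

*The ring $R$.* Each $I^k(mk)$ has regularity zero and positive depth. So $H^q_{\mathfrak m}(R)_{(a,*)}=0$ for all $q$ and all $a\ge0$. The spectral sequence $H^p_{\mathfrak n}H^q_{\mathfrak m}\Rightarrow H^{p+q}_{\mathfrak M}$ gives, for all $p$,

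$$H^p_{\mathfrak M}(R)_{(a,*)}=0\quad(a\ge0). \tag{4.5}$$

By (4.4) and (4.5), the long exact sequence of (4.2) yields

$$H^p_{\mathfrak M}(R)_{(a,*)}\cong\mathbb H^p_{\mathfrak M}(E)_{(a,*)}\ \ (a<0),\qquad H^p_{\mathfrak n}(\mathfrak a)\cong\mathbb H^p_{\mathfrak M}(E)_{(0,*)}. \tag{4.6}$$

Now (4.3), (4.5) and (4.6) show that $H^p_{\mathfrak M}(R)=0$ for $p\le N$. Since $\dim R=N+1$, the ring $R$ is Cohen–Macaulay.

They also show that $H^p_{\mathfrak n}(\mathfrak a)=0$ for $p\le N$. From (F3) and $0\to\mathfrak a\to A\to F\to0$ we obtain

$$\operatorname{depth}F\ge\min\{N,mc+1\}.$$

But $F$ is isomorphic to a subalgebra of $S$ and is a quotient of $A$, so $\dim F\le\min\{N,mc+1\}$. Thus $F$ is Cohen–Macaulay of this dimension. If $N>mc$, then $\dim F=\dim A$, and $\mathfrak a=0$ because $A$ is a domain.

### Part (2): the equations

From now on $N\le mc$.

*Koszul cycles as sections.* This step follows the geometric technique for syzygies [W]. The map $\theta$ for the generic matrix embeds $\mathcal E$ in $P_1\otimes\mathcal O_G$. Its fiber $\mathcal E_U$ at a point $U\in G$ consists of the linear forms that vanish on the space $V_U$ of matrices annihilating $U$.

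The space $\operatorname{Tor}^P_N(J^k(mk),K)_N$ is the kernel of the Koszul differential

$$\textstyle\bigwedge^NP_1\otimes A_k\longrightarrow\bigwedge^{N-1}P_1\otimes(J^k)_{mk+1}.$$

View an element $\zeta$ of the source as a $\bigwedge^NP_1$-valued polynomial function on matrices. It is a cycle exactly when the contraction of $\zeta(z)$ with $z$ vanishes for every matrix $z$ of rank $m$. Up to a nonzero scalar, $\zeta(z)$ depends only on $U=\ker z$, and the matrices with kernel $U$ span $V_U$. So $\zeta$ is a cycle exactly when its value at every $U$ lies in $\bigwedge^N\mathcal E_U$. Thus

$$\textstyle\operatorname{Tor}^P_N(J^k(mk),K)_N=H^0(G,(\bigwedge^N\mathcal E)(k)). \tag{4.7}$$

*The image is $\mathfrak a_k$.* Consider the change of rings spectral sequence

$$E^2_{p,q}=\operatorname{Tor}^S_p(H_q(C^k),K)\Rightarrow\operatorname{Tor}^P_{p+q}(J^k(mk),K).$$

The term $E^2_{N,0}=\bigwedge^NS_1\otimes\operatorname{soc}M_k\cong\mathfrak a_k$ lies in degree $N$. For $s\ge2$, the term $E^2_{N-s,s-1}$ lies in degree $N-1$, by (4.1). So all differentials leaving $E_{N,0}$ vanish, and the edge map from (4.7) to $\mathfrak a_k$ is surjective. On Koszul cycles this map is induced by $\bigwedge^NP_1\to\bigwedge^NS_1$. Hence it is $\bigwedge^N\theta$.

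If $N=mc$, then $\bigwedge^N\mathcal E=\mathcal O(-m)$. So $\mathfrak a$ is generated by the form $\det\theta$ of degree $m$.

*Initial degree.* By rigidity of Koszul homology, $\mathfrak a_k=T_{1,k}$ vanishes exactly when all $T_{i,k}$ with $i\ge1$ vanish. By Lemma 4, this means $(\mathrm H^k_{N+1})$. Given $(\mathrm H_N)$ and $h_t\le N$, that condition is equivalent to $\min\{k,m\}c<N$. Since $N\le mc$, we conclude that $\mathfrak a_k\ne0$ exactly when $k\ge N/c$.

*Degrees of generators.* For any tensor product $\Theta$ of exterior power functors, the natural map

$$\Theta((K^n)^*)\to H^0(G,\Theta(\mathcal U^*)) \tag{4.8}$$

is surjective. Indeed, $\Theta$ has a natural filtration whose factors are Schur functors, and for Schur functors the surjectivity is the Borel–Weil theorem. Both facts hold in every characteristic [W, Chapters 2–4].

Let $k\ge\min\{m,N\}$. The bundle $\bigwedge^N\mathcal E$ is a direct sum of bundles $\bigotimes_{i=1}^m\bigwedge^{a_i}\mathcal U$, in each of which at most $k$ of the $a_i$ are nonzero. We have $(\bigwedge^a\mathcal U)(1)\cong\bigwedge^{c-a}\mathcal U^*$ and $\mathcal O(1)=\bigwedge^c\mathcal U^*$. So $(\bigwedge^N\mathcal E)(k)$ is a direct sum of bundles of the form $\Theta(\mathcal U^*)$.

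Applying (4.8) to $\Theta\otimes\bigwedge^c$ shows that

$$\textstyle A_1\otimes H^0((\bigwedge^N\mathcal E)(k))\to H^0((\bigwedge^N\mathcal E)(k+1))$$

is surjective. Hence $\mathfrak a_{k+1}=A_1\mathfrak a_k$.

### Parts (3) and (4): the canonical module

If $N=mc$, then $F$ is the quotient of $A$ by a nonzero form of degree $m$. So $F$ is Gorenstein, with $a$-invariant $m-n=-N/m$.

Let $N<mc$. Then $H^N_{\mathfrak n}(F)\cong H^{N+1}_{\mathfrak n}(\mathfrak a)$ by (F3). Dualizing (4.6) and (4.3) gives

$$(\omega_F)_k\cong(\omega_{\mathcal R}/\ell\,\omega_{\mathcal R})_{(r,k)}.$$

By (F4), this is zero for $k\le0$, and it is $(J^{k-c}\otimes_PS)_{mk-N}$ for $k\ge1$. In particular,

$$(\omega_F)_k\cong S_{mk-N}\qquad(1\le k\le c). \tag{4.9}$$

Put $e=\lceil N/m\rceil$, so that $1\le e\le c$. By (4.9), $\omega_F$ has initial degree $e$, that is, $a(F)=-e$.

In both cases $F$ is Cohen–Macaulay of dimension $N$. Its quotient by a linear system of parameters therefore has top degree $N+a(F)$. This number is both $\operatorname{reg}F$ and the reduction number of $I$, which proves (3).

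Finally, suppose that $c+2\le N<mc$ and that $F$ is Gorenstein. Then $\dim_K S_{me-N}=1$, so $N=me$ and $e<c$. By (4.9), $F_1\cong(\omega_F)_{e+1}\cong S_m$. Hence $I=\mathfrak m^m$, which contradicts $\operatorname{ht}I\le c+1<N$. This proves (4). ∎

## 5. Proof of Theorem 3

Put $s=m-t$ and $S=K[u_1,\dots,u_{tc},v_1,v_2]$. Let

$$X=\big[\,Y(u)\ \ B(u,v)\,\big],$$

where $Y$ is a general $m\times(t+c)$ matrix of linear forms in $u$, and $B$ is a general $m\times s$ matrix of linear forms in $u$ and $v$.

**Step 1: heights.** At a point with $u\ne0$, evaluation maps the vector space of all such $X$ onto the space of $m\times n$ matrices. By a dimension count, the locus in $\{u\ne0\}$ where a general $X$ has rank at most $m-\tau$ is empty or has codimension $\tau(\tau+c)$.

The $m\times s$ matrices of rank less than $s$ have codimension $t+1\ge2$. So $B(0,v)$ has rank $s$ for every $v\ne0$. Thus $X$ has rank exactly $m-t$ at each nonzero point of the plane $u=0$.

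It follows that $h_\tau=tc+2$ for $\tau>t$, and in particular $N=tc+2$. It also follows that $h_t=tc$, and that $h_\tau\ge\min\{\tau(\tau+c),tc\}\ge\tau c+1$ for $\tau<t$. For $t\ge2$ this gives $\operatorname{ht}I=c+1$.

**Step 2: auxiliary matrices.** Let $\mathcal Q$ be the space of $t\times(t+c)$ matrices of linear forms in $u$. For $W\in\mathcal Q$ and a scalar $(t+c)\times c$ matrix $\kappa$, let $d(W,\kappa)$ be the determinant of the linear map

$$K^{tc}\to K^{t\times c},\qquad u\mapsto W(u)\kappa .$$

Then $d(W,\cdot)$ is a form of degree $t$ in the Plücker ring $A'$ of the Grassmannian $G'$ of $c$-planes in $K^{t+c}$.

For $W$ in a dense open subset $\mathcal Q^\circ$, the entries span all $tc$ variables and $(\mathrm H_{tc})$ holds. Theorem 2(2) then applies to $W$. It says that $d(W,\cdot)$ generates the ideal of forms in $A'$ that vanish at all points $\ker W(u)$ with $\operatorname{rank}W(u)=t$.

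The matrices $W$ with $d(W,\cdot)=0$ have codimension at least two in $\mathcal Q$. To see this, let $\kappa$ select the first $c$ columns or the last $c$ columns. The two resulting polynomials on $\mathcal Q$ are generic determinants in different sets of variables, so they are irreducible and not proportional.

For $v\ne0$, let the rows of $\alpha_v$ be a basis of the left kernel of $B(0,v)$, and put $X_v=\alpha_vY\in\mathcal Q$. For fixed $B$ and $v$, the linear map $Y\mapsto X_v$ is surjective. Since $[v]$ ranges over $\mathbb P^1$, a general $X$ has the following properties:

* (a) $d(X_v,\cdot)\ne0$ for every $v\ne0$;
* (b) $X_v\in\mathcal Q^\circ$ for general $v$.

Let $\mathcal K$ be the kernel of $S\otimes A\to R$. Embed $G'$ in $G$ using $K^{t+c}\oplus0\subset K^n$. Let

$$\pi:S\otimes A\to K[v]\otimes A'$$

be the surjection that sets $u=0$ and restricts to $G'$. We will show that $\pi(\mathcal K)$ is a nonzero principal ideal, generated in bidegree $(cs,t)$.

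**Step 3: a relation of bidegree $(cs,t)$.** For a $t\times m$ matrix $\alpha$, put $\Psi(\alpha,\kappa)=d(\alpha Y,\kappa)$. Then

$$\Psi(g\alpha,\kappa h)=\det(g)^c\det(h)^t\,\Psi(\alpha,\kappa)\qquad(g\in\mathrm{GL}_t,\ h\in\mathrm{GL}_c).$$

So $\Psi$ is a form of bidegree $(c,t)$ in the Plücker coordinates of $\alpha$ and $\kappa$.

For the coordinates of $\alpha$, substitute those of the left kernel of $B$, namely the signed maximal minors of $B$. For $\kappa$, take the first $t+c$ rows of a basis matrix of a point of $G$. This produces an element $\Phi\in S_{cs}\otimes A_t$.

At a general point $(u,v)$, let $\binom{\kappa}{\kappa'}$ be a basis matrix of $\ker X(u,v)$, and let the rows of $\alpha$ be a basis of the left kernel of $B(u,v)$. Then

$$\alpha Y(u)\kappa=-\alpha B(u,v)\kappa'=0 .$$

Since $u\ne0$, this gives $\Psi(\alpha,\kappa)=0$. Hence $\Phi\in\mathcal K$.

Put $\varphi=\pi(\Phi)$. For every $v\ne0$, the form $\varphi(v,\cdot)$ is a nonzero scalar multiple of $d(X_v,\cdot)$. It is therefore nonzero, by (a).

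**Step 4: $\pi(\mathcal K)=(\varphi)$.** Let $f\in\mathcal K$ have bidegree $(a,k)$. Fix $v$ as in (b), and fix $u$ with $\operatorname{rank}X_v(u)=t$. For $\varepsilon\ne0$,

$$\ker X(\varepsilon u,v)=\{(\xi,\varepsilon\eta):\ Y(u)\xi+B(\varepsilon u,v)\eta=0\}.$$

The matrix $[\,Y(u)\ \ B(0,v)\,]$ has rank $m$, and its kernel projects isomorphically onto $\ker X_v(u)$. So the curve $\varepsilon\mapsto\ker X(\varepsilon u,v)$ in $G$ extends to $\varepsilon=0$, with value $\ker X_v(u)\in G'$.

Since $f$ vanishes at the pairs $((\varepsilon u,v),\ker X(\varepsilon u,v))$, the form $\pi(f)(v,\cdot)$ vanishes at $\ker X_v(u)$. This holds for all such $u$. By Step 2, $\pi(f)(v,\cdot)$ is a multiple of $\varphi(v,\cdot)$.

Let $Q$ be the cokernel of multiplication by $\varphi$,

$$K[v](-cs)\otimes A'_{k-t}\longrightarrow K[v]\otimes A'_k .$$

This map is injective on the fiber at every $v\ne0$, because $A'$ is a domain. So $Q$ is locally free off the origin and has projective dimension at most one over $K[v_1,v_2]$. Hence $Q$ is torsion-free. The class of $\pi(f)$ vanishes in the fiber of $Q$ at a general point, so it is zero. This proves $\pi(\mathcal K)=(\varphi)$.

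**Step 5: conclusion.** For $k\ge t$, the $S$-module $\mathcal K_{(*,k)}$ maps onto the nonzero module $K[v](-cs)\otimes A'_{k-t}$. So it has a minimal generator of degree $cs$. It is also the direct sum of the first syzygy module of $I^k(mk)$ and the free module $S\otimes\mathfrak a_k$, which is generated in degree zero. Hence $I^k$ has a minimal first syzygy with coefficients of degree $cs=c(m-t)$.

If $t\ge2$, then $\pi$ kills every element of $\mathcal K$ of bidegree $(*,1)$ or $(0,*)$, while $\pi(\mathcal K)\ne0$. So $I$ is not of fiber type. ∎

## References

* [ABW] K. Akin, D. Buchsbaum, J. Weyman, *Resolutions of determinantal ideals: the submaximal minors*, Adv. Math. 39 (1981).
* [BCV] W. Bruns, A. Conca, M. Varbaro, *Maximal minors and linear powers*, J. reine angew. Math. 702 (2015); arXiv:1203.1776.
* [BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.
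* [BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.
* [CP] M. Cooper, E. F. Price III, *Bounding the degrees of the defining equations of Rees rings for certain determinantal and Pfaffian ideals*, arXiv:2104.13811.
* [CPW] A. Costantini, E. F. Price III, M. Weaver, *On Rees algebras of linearly presented ideals and modules*, arXiv:2308.16010.
* [DRS] A. Dória, Z. Ramos, A. Simis, *Linearly presented perfect ideals of codimension 2 in three variables*, arXiv:1709.02633.
* [EH] D. Eisenbud, C. Huneke, *Cohen–Macaulay Rees algebras and their specialization*, J. Algebra 81 (1983).
* [EHU] D. Eisenbud, C. Huneke, B. Ulrich, *The regularity of Tor and graded Betti numbers*, Amer. J. Math. 128 (2006).
* [FRS] T. Fiel, Z. Ramos, A. Simis, *Additions to a theorem of Morey–Ulrich*, arXiv:2505.03065.
* [GLP] L. Gruson, R. Lazarsfeld, C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983).
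* [HSV] J. Herzog, A. Simis, W. Vasconcelos, *On the canonical module of the Rees algebra and the associated graded ring of an ideal*, J. Algebra 105 (1987).
* [Ho] M. Hochster, *Euler characteristics over unramified regular local rings*, Illinois J. Math. 28 (1984).
* [Li] S. Lichtenbaum, *On the vanishing of Tor in regular local rings*, Illinois J. Math. 10 (1966).
* [LS] K.-N. Lin, Y.-H. Shen, *Fiber cones of rational normal scrolls are Cohen–Macaulay*, arXiv:2009.03484.
* [MU] S. Morey, B. Ulrich, *Rees algebras of ideals with low codimension*, Proc. Amer. Math. Soc. 124 (1996).
* [RS] R. Ramkumar, A. Sammartano, *On Rees algebras of 2-determinantal ideals*, J. London Math. Soc.; arXiv:2210.12668.
* [Sa] A. Sammartano, *Blowup algebras of rational normal scrolls*, arXiv:1610.03931.
* [W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
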